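\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rb}{\overline{\rho}}
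\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fb}{\mathfrak{b}}

\title{Zariski density of crystalline representations without trianguline families.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of Nakamura's theorem on the Zariski density of crystalline points in the deformation space of a mod $p$ representation of $\mathrm{Gal}(\overline{K}/K)$, in every dimension and for every $p$-adic field $K$. No space of trianguline representations is constructed, and neither $(\varphi,\Gamma)$-modules nor crystalline deformation rings are used. Instead, we write down sequences of crystalline representations which approach a generic crystalline point along a spanning set of tangent directions. The construction needs only classical results of Tate, Fontaine and Bloch--Kato, and a perturbation lemma for linear maps of Banach spaces.
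\end{abstract}

\maketitle
\pagestyle{plain}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction.}

\subsection{Background.}
Fix a finite extension $K$ of $\Qp$, with absolute Galois group $G_K$. Fix also a finite extension $E$ of $\Qp$ containing all the conjugates of $K$, with integers $\OO$ and residue field $\FF$. For a continuous representation $\rb:G_K\to\GL_d(\FF)$, we write $\XX^{\square}_{\rb}$ for the rigid generic fibre of the universal framed deformation ring $R^{\square}_{\rb}$. When $\End_{\FF[G_K]}(\rb)=\FF$ there is also a universal deformation ring $R_{\rb}$, whose generic fibre we write $\XX_{\rb}$. A crystalline representation is called \emph{regular} if, for each $\sigma:K\hookrightarrow E$, its $d$ Hodge--Tate weights at $\sigma$ are distinct.

Our purpose is to give a simple proof of the following theorem of Nakamura (\cite[Theorem 1.1]{Na14}; see Corollary \ref{cor:irr}). Here $\omega$ is the mod $p$ cyclotomic character.

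\begin{thm}\label{thm:main}
Let $\rb$ be absolutely irreducible. Suppose either that $p\nmid d$ and $\zeta_p\in K$, or that $\rb\not\simeq\rb\otimes\omega$. Then the regular crystalline points are Zariski dense in $\XX_{\rb}$.
\end{thm}

We also prove its more general form, which allows reducible $\rb$ (Theorem \ref{thm:dense}). Both follow quickly from the next theorem, where the difficulty lies.

\begin{thm}\label{thm:comp}
Let $\XX=\XX^{\square}_{\rb}$ with $\rb$ arbitrary, or let $\XX=\XX_{\rb}$ with $\End_{\FF[G_K]}(\rb)=\FF$. The Zariski closure of the set of regular crystalline points is a union of irreducible components of $\XX^{\mathrm{red}}$. These components have dimension $d^2[K:\Qp]+d^2$ in the first case and $d^2[K:\Qp]+1$ in the second.
\end{thm}

Results of this kind were first obtained by Colmez \cite{Co08} and Kisin \cite{Ki10} for $\GL_2$ over $\Qp$, as local versions of the infinite fern of Gouv\^ea--Mazur \cite{GM98}. Nakamura \cite{Na13} treated $d=2$ and Chenevier \cite{Ch13} treated $K=\Qp$. The unframed case of Theorem \ref{thm:comp} is \cite[Theorem 4.3]{Na14}, and the framed case is due to Iyengar \cite[Proposition 5.10]{Iy20}. B\"ockle--Iyengar--Pa\v{s}k\=unas \cite{BIP23} deduced from it density for every $\rb$, by finding a regular crystalline point on each component.

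The known proofs of Theorem \ref{thm:comp} construct a rigid space of trianguline representations, study its local structure, and show that crystalline points accumulate in it. In \cite{Na14} this requires finite slope subspaces, the deformation theory of trianguline $B$-pairs and Kedlaya's slope filtrations. Kisin's crystalline deformation rings \cite{Ki08} are then needed to find sufficiently generic points. The more recent argument of \cite{Iy20}, followed in \cite{BIP23} and recalled in the introduction of \cite{CMQ26}, quotes the accumulation theorem for the trianguline variety \cite{BHS19} and the computation of tangent spaces in \cite{HMS22}. These rest on the theory of families of $(\varphi,\Gamma)$-modules over the Robba ring \cite{KL10}, \cite{KPX14}.

The proof given here uses none of these results. Nor does it use the theorem that weakly admissible modules are admissible. The results of $p$-adic Hodge theory on which it rests are classical, and are stated in \S2.

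\subsection{Overview}
Let $q=p^f$ be the cardinality of the residue field of $K$. We call a crystalline representation $\rho:G_K\to\GL_d(E)$ \emph{generic} if the eigenvalues $\alpha_1,\dots,\alpha_d$ of $\varphi^f$ on $\DD_{\cris}(\rho)$ satisfy $\alpha_i\neq\alpha_j$ and $\alpha_i\neq q\alpha_j$ for $i\neq j$. Every crystalline representation is a limit of generic ones (Corollary \ref{cor:const}). The key result, proved in \S3, is the following.

\begin{thm}\label{thm:key}
Let $\rho:G_K\to\GL_d(E)$ be crystalline, regular and generic, with all $\alpha_i\in E$. Then the space $Z^1(G_K,\ad\rho)$ of continuous cocycles is spanned over $E$ by those $c$ for which there are regular crystalline representations $\rho_n:G_K\to\GL_d(E)$ with
$$\rho_n=\bigl(1+p^nc+o(p^n)\bigr)\rho\qquad(n\to\infty),$$
uniformly on $G_K$.
\end{thm}

Thus a function which vanishes at all regular crystalline points has zero differential at $\rho$. Applied at a smooth point of the Zariski closure, this gives Theorem \ref{thm:comp} (\S4).

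Let us describe the $\rho_n$. Put $A=\ad\rho$ and $s=p^n$, a number which is $p$-adically small and archimedeanly large. Since $\BB_e\cap\BB^+_{\dR}=\Qp$, a representation near $\rho$ can be built from a cocycle $z_s$ with values in $(\BB_e\otimes A)^\times$ and an element $u_s\in\BB_{\dR}\otimes A$ near $1$ which conjugates $z_s$ into $\BB_{\dR}^+\otimes A$ (Lemma \ref{lem:glue}). Moving the Frobenius and the filtration of $\DD_{\cris}(\rho)$ gives the directions in $\HH^1_f(A)$. The quotient $\HH^1(A)/\HH^1_f(A)$ is the algebra $\fb$ of endomorphisms of $\DD_{\dR}(\rho)$ which preserve the filtration. It is spanned by idempotents $\theta$, each having the same image as some idempotent $\pi$ commuting with $\varphi$. Let $\chi$ be a crystalline character close to $1$ with positive weights. We deform $\theta$ to an element $\theta_s\in\BB_{\dR}^+\otimes A$ such that $\chi^s(\gamma)\gamma(\theta_s)-\theta_s$ is congruent, modulo a high power of $t$, to an element $c_s(\gamma)$ of $A$. Then we take
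$$z_s=\chi^s\pi+(1-\pi)+\pi c_s(1-\pi),\qquad u_s=1+\pi(\theta_s-\theta)(1-\pi).$$
Because $s$ is small, these define a representation, which differs from $\rho$ in the direction of $\theta$ times the weight of $\chi$. Because $s$ is large, $\HH^1(A(\chi^s))=\HH^1_e(A(\chi^s))$, and the representation is crystalline.

Several ideas are taken from earlier work. The comparison of tangent spaces at a smooth point of the closure is Chenevier's \cite{Ch11}, \cite{Ch13}, as is the use of parabolic deformations. That a large gap between weights forces an extension to be crystalline is also the mechanism of \cite[\S3.3]{Na14}. The passage between $\BB_e$ and $\BB_{\dR}^+$ is the viewpoint of Berger's $B$-pairs \cite{Be08}, and Lemma \ref{lem:glue} is an elementary substitute for the openness of the \'etale locus \cite{KL10}. The reduction to linear algebra in $\fb$ appears in \cite{BHS19} and \cite{HMS22}, and Lemma \ref{lem:span} is a variant of the theorem of \cite{HMS22} on intersections of Borel subalgebras. The passage from Theorem \ref{thm:comp} to Theorem \ref{thm:main} follows \cite{Na14}. The new ingredient is the direct construction of the $\rho_n$, above all Proposition \ref{prop:move}.

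\subsection*{Notation.}
We write $K_0$ for the maximal unramified subfield of $K$, and $\breve K_0=W(\overline{\FF}_q)[1/p]$. The set of embeddings $K\hookrightarrow E$ is $\PP$, so that $K\otimes E=\prod_{\sigma\in\PP}E$. Unmarked tensor products are over $\Qp$. The cyclotomic character $\chi_{\cyc}$ has Hodge--Tate weight $1$. We fix a uniformizer $\varpi$ of $K$, with Lubin--Tate character $\chi_{\LT}:G_K\to\OO_K^\times$, and normalize the reciprocity map so that $\chi_{\LT}\circ\mathrm{rec}_K$ is the identity on $\OO_K^\times$. We write $\HH^i(-)$ for the continuous cohomology of $G_K$. Banach spaces are over $\Qp$.

\section{Review of period rings and Galois cohomology}

This section states the classical results that we use, and draws one corollary from them.

\subsection{review of period rings}
Let $\BB^+_{\cris}\subset\BB_{\cris}$ and $\BB^+_{\dR}\subset\BB_{\dR}$ be Fontaine's rings \cite{Fo94}, let $t$ be the usual uniformizer of $\BB_{\dR}^+$, and put $\BB_e=\BB_{\cris}^{\varphi=1}$. Each $\BB^+_{\dR}/t^N$ is a Banach algebra, on which $G_K$ acts continuously by isometries. A $\BB^+_{\dR}$-module of finite length is canonically a Banach space. A finitely generated one is a Fr\'echet space, as the limit of its quotients by the powers of $t$. Linear maps between such modules are continuous with closed image. The inclusions $\breve K_0\subset\BB_{\cris}^+\subset\BB_{\dR}^+$ are continuous.

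\begin{thm}[{\cite[Th\'eor\`eme 5.3.7]{Fo94}, \cite[Proposition 1.17]{BK90}}]\label{thm:fund}
We have $\BB_e\cap\BB^+_{\dR}=\Qp$ and $\BB_e+\BB_{\dR}^+=\BB_{\dR}$. For $r\geq0$, the space $\BB_e\cap t^{-r}\BB^+_{\dR}=t^{-r}(\BB_{\cris}^+)^{\varphi=p^r}$ is a Banach space which injects continuously into $t^{-r}\BB^+_{\dR}$.
\end{thm}

\begin{thm}[{\cite[\S3]{Ta67}; see also \cite[II, \S1.2]{Ka93}}]\label{thm:tate}
We have $\HH^0(\Cp)=K$ and $\HH^1(\Cp)=K\log\chi_{\cyc}$. All the other groups $\HH^i(\Cp(j))$, $i\geq0$, $j\in\mathbb{Z}$, vanish.
\end{thm}

Let $U$ be a crystalline representation of $G_K$ over $\Qp$, with Hodge--Tate weights $k_i$. A basis of $\DD_{\dR}(U)$ adapted to the filtration identifies $\BB_{\dR}^+\otimes U$ with $\bigoplus_it^{k_i}\BB_{\dR}^+$. Call an integer $N\geq 1$ \emph{large for $U$} if $N+k_i>0$ for all $i$, and put $U_N=(\BB^+_{\dR}/t^N)\otimes U$. Filtering by the powers of $t$, we obtain from Theorem \ref{thm:tate} the following facts, for $N$ large for $U$.
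\begin{itemize}
\item[(T1)] $\HH^2(U_N)=0$, and $x\mapsto x\log\chi_{\cyc}$ is an isomorphism $\Fil^0\DD_{\dR}(U)\to\HH^1(U_N)$.
\item[(T2)] $\HH^1(t^N\BB_{\dR}^+\otimes U)=0$. (Correct a cocycle modulo successive powers of $t$.)
\item[(T3)] $\DD_{\dR}(U)\to\bigl((\BB_{\dR}/\BB_{\dR}^+)\otimes U\bigr)^{G_K}$ is surjective.
\end{itemize}
By (T1), the inclusion $U\subset U_N$ induces a map, independent of $N$,
$$\nu:\HH^1(U)\longrightarrow\Fil^0\DD_{\dR}(U).$$

We shall use the following characters. Let $\mathcal{M}\subset K\otimes E$ be the set of families $m=(m_\sigma)_{\sigma\in\PP}$ of positive integers divisible by the order of $(\OO_K/p^2)^\times$. It spans $K\otimes E$ over $E$. For $m\in\mathcal{M}$ put
$$\chi_m=\prod_{\sigma\in\PP}(\sigma\circ\chi_{\LT})^{m_\sigma}:G_K\longrightarrow1+p^2\OO.$$
This character is crystalline, of weight $m_\sigma$ at $\sigma$, and $\varphi^f$ acts on $\DD_{\cris}(\chi_m)$ by $\beta_m=\prod_\sigma\sigma(\varpi)^{-m_\sigma}$. The statement about weights means that $\chi_m\chi_{\cyc}^{-m_\sigma}$ has the form $\gamma\mapsto\gamma(x)/x$ for a unit $x$ of $\Cp\otimes_{K,\sigma}E$. Taking logarithms, we find for the trivial representation $U=E$ that
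\begin{equation}\label{eq:weight}
\nu(\log\chi_m)=m.
\end{equation}

\subsection{review of the Bloch--Kato subgroups}
By Tate's local duality and Euler characteristic formula, $\HH^2(U)$ is dual to $\HH^0(U^*(1))$, we have $\HH^i(U)=0$ for $i\geq3$, and
$$\dim\HH^1(U)=\dim\HH^0(U)+\dim\HH^2(U)+[K:\Qp]\dim U.$$
Let $\HH^1_e(U)\subset\HH^1_f(U)\subset\HH^1_g(U)$ consist of the classes of the cocycles of the form $\gamma\mapsto\gamma(y)-y$, with $y$ in $\BB_e\otimes U$, $\BB_{\cris}\otimes U$, $\BB_{\dR}\otimes U$ respectively.

\begin{thm}[{\cite[Proposition 3.8, Corollary 3.8.4]{BK90}}]\label{thm:BK}
With dimensions taken over $\Qp$, we have
$$\dim\HH^1_f(U)=\dim\HH^0(U)+\dim\DD_{\dR}(U)/\Fil^0\DD_{\dR}(U).$$
If $\DD_{\cris}(U)^{\varphi=1}=0$, then $\HH^1_e(U)=\HH^1_f(U)$. If $\DD_{\cris}(U^*(1))^{\varphi=1}=0$, then $\HH^1_f(U)=\HH^1_g(U)$.
\end{thm}

\begin{corollary}\label{cor:BK}
Let $U$ be crystalline with $\DD_{\cris}(U^*(1))^{\varphi=1}=0$, and let $N$ be large for $U$.
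\begin{itemize}
\item[(1)] $\HH^2(U)=0$, and $\nu$ is surjective with kernel $\HH^1_f(U)$.
\item[(2)] $\HH^1(U_N/U)=\HH^2(U_N/U)=0$.
\item[(3)] If also $\Fil^0\DD_{\dR}(U)=0$ and $\DD_{\cris}(U)^{\varphi=1}=0$, then $\HH^1(U)=\HH^1_e(U)$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $\HH^0(U^*(1))\subset\DD_{\cris}(U^*(1))^{\varphi=1}$, we have $\HH^2(U)=0$. The two dimension formulas then show that $\HH^1_f(U)$ has codimension $\dim\Fil^0\DD_{\dR}(U)$ in $\HH^1(U)$. By (T2), the kernel of $\nu$ lies in $\HH^1_g(U)=\HH^1_f(U)$. This forces (1), and (3) follows. The sequence $0\to U\to U_N\to U_N/U\to0$ splits as a sequence of Banach spaces, so it gives a long exact cohomology sequence. Now (2) follows from the surjectivity of $\nu$ and the vanishing of $\HH^2(U)$, $\HH^2(U_N)$ and $\HH^3(U)$.
\end{proof}

\section{Construction of paths of crystalline representations}

In this section we prove Theorem \ref{thm:key}. We fix a crystalline representation $\rho:G_K\to\GL_d(E)$, with underlying space $V=E^d$. Let $A=\End_E(V)$, on which $G_K$ acts by conjugation. We work in the algebras
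$$A_e=\BB_e\otimes A,\quad A_{\cris}=\BB_{\cris}\otimes A,\quad A^+=\BB^+_{\dR}\otimes A,\quad A_{\dR}=\BB_{\dR}\otimes A,$$
with the diagonal action of $G_K$. By Theorem \ref{thm:fund}, $A_e\cap A^+=A$ and $A_e+A^+=A_{\dR}$. Put $D=\DD_{\cris}(V)$, $D_K=K\otimes_{K_0}D$, and
$$\fd=A_{\cris}^{G_K}=\End_{K_0\otimes E}(D),\qquad\fd_K=A_{\dR}^{G_K}=\End_{K\otimes E}(D_K),\qquad\fb=(A^+)^{G_K}.$$
Thus $\fb=\Fil^0\DD_{\dR}(A)$ consists of the elements of $\fd_K$ which preserve the filtration.

A \emph{multiplicative cocycle} is a map $z:G_K\to A_{\dR}^\times$ with $z(\gamma\delta)=z(\gamma)\gamma(z(\delta))$. If $z$ is continuous with values in $A^\times$, then $z\rho$ is a representation. If moreover $z(\gamma)=y^{-1}\gamma(y)$ with $y\in A^\times_{\cris}$, then $y$ is an equivariant isomorphism $\BB_{\cris}\otimes z\rho\to\BB_{\cris}\otimes\rho$, so $z\rho$ is crystalline.

\subsection{two perturbation lemmas}
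From now on $s$ runs through the integers $p^n$, $n\geq1$. Every assertion about $s$ is made for all but finitely many $s$.

\begin{defn}
A \emph{path based at $x$} in a Fr\'echet space is a family $(x_s)$ such that $(x_s-x)/s$ has a limit, written $\dot x$. A path in $A_{\dR}$ means a path in $t^{-r}A^+$ for some $r$. Paths of operators between Banach spaces are taken for the operator norm, and paths of continuous functions on $G_K$ for the supremum norm. A \emph{path of representations} is a path $(\rho_s)$ based at $\rho$ whose members are representations $G_K\to\GL_d(E)$. Its \emph{tangent} is $\dot\rho\rho^{-1}\in Z^1(G_K,A)$.
\end{defn}

Products of paths are paths, and satisfy the Leibniz rule. In a Banach algebra, a path based at $1$ consists of units, and its inverse is a path. The next lemma is a standard homotopy argument.

\begin{lemma}\label{lem:pert}
Let $C^0\xrightarrow{\partial}C^1\xrightarrow{\partial'}C^2$ be an exact sequence of Banach spaces and continuous linear maps, in which $\partial'$ has closed image. Let $(\partial_s)$ and $(\partial'_s)$ be paths of operators based at $\partial$ and $\partial'$, with $\partial_s'\partial_s=0$. Then for every $x\in\ker\partial$ there is a path $(x_s)$ based at $x$ with $\partial_sx_s=0$.
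\end{lemma}

\begin{proof}
Over $\Qp$, every closed subspace of a Banach space has a closed complement \cite[\S1]{Se62}. By the open mapping theorem, there are therefore continuous linear maps $\eta:C^1\to C^0$ and $\eta':C^2\to C^1$ with $\partial\eta+\eta'\partial'=1$. In particular $\partial\eta\partial=\partial$. Put
$$x_s=\bigl(1+\eta(\partial_s-\partial)\bigr)^{-1}x,\qquad y_s=\partial_sx_s.$$
Then $(x_s)$ is a path based at $x$. Applying $\partial$ to $x=x_s+\eta(\partial_s-\partial)x_s$ gives $\partial\eta y_s=0$. Hence $y_s=\eta'\partial'y_s=\eta'(\partial'-\partial'_s)y_s$. Since $\|\eta'(\partial'-\partial_s')\|<1$, we get $y_s=0$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $(u_s)$ be a path in $A_{\dR}$ based at $1$. Suppose that $u_s\Lambda=\Lambda$ for a fixed finitely generated $\BB_{\dR}^+$-module $\Lambda$ with $A^+\subset\Lambda\subset A_{\dR}$.
\begin{itemize}
\item[(1)] There is a path $(g_s)$ in $A_{\dR}$ based at $1$ such that $g_s\in A_e^\times$, $\dot g\in A_e$, and $k_s:=u_sg_s\in(A^+)^\times$.
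\item[(2)] Let $z_s:G_K\to A_e^\times$ be multiplicative cocycles such that
$$w_s(\gamma):=u_sz_s(\gamma)\gamma(u_s)^{-1}$$
lies in $(A^+)^\times$. Suppose that $(w_s\bmod t)$ is a path, based at $1$, of continuous functions $G_K\to\Cp\otimes A$. Then there is a path of representations $(\rho_s)$ with
\begin{equation}\label{eq:glue}
\rho_s(\gamma)\rho(\gamma)^{-1}=g_s^{-1}z_s(\gamma)\gamma(g_s)=k_s^{-1}w_s(\gamma)\gamma(k_s).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(1) Choose $r$ such that $t^{-r}A^+$ contains $\Lambda$ and the $u_s$. Then $C^0=A_e\cap\Lambda$ is closed in the Banach space $A_e\cap t^{-r}A^+$ of Theorem \ref{thm:fund}. Consider
$$\partial_s:C^0\longrightarrow\Lambda/A^+,\qquad x\longmapsto u_sx.$$
This is a path of operators, because multiplication $(t^{-r}A^+/t^rA^+)\times C^0\to t^{-2r}A^+/A^+$ is a continuous bilinear map of Banach spaces. It is based at the natural map, which is surjective since $A_e+A^+=A_{\dR}$. Lemma \ref{lem:pert}, with $C^2=0$ and $x=1$, gives a path $(g_s)$ in $C^0$ based at $1$ with $k_s\in A^+$.

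It remains to see that $g_s$ and $k_s$ are units. Let $\Nm(x)$ be the determinant of left multiplication by $x$ on the $\BB_{\dR}$-vector space $A_{\dR}$. As $u_s\Lambda=\Lambda$, we have $\Nm(u_s)\in(\BB_{\dR}^+)^\times$. Hence
$$\Nm(g_s)=\Nm(u_s)^{-1}\Nm(k_s)\in\BB_e\cap\BB_{\dR}^+=\Qp.$$
This number tends to $1$, so it is nonzero. Thus $\Nm(g_s)\in\BB_e^\times$ and $\Nm(k_s)\in(\BB_{\dR}^+)^\times$, as required.

(2) The last two terms of \eqref{eq:glue} are equal by definition. So they define a multiplicative cocycle with values in $A_e^\times\cap(A^+)^\times=A^\times$. Since $A$ is a closed subspace of $\Cp\otimes A$, reducing the last term modulo $t$ shows that these cocycles are continuous and form a path based at $1$.
\end{proof}

\subsection{paths with constant Hodge--Tate weights}

\begin{prop}\label{prop:const}
Let $a\in\fd$ and $b\in\fd_K$. There is a path $(\rho_s)$ of crystalline representations, with the same Hodge--Tate weights as $\rho$, such that
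\begin{itemize}
\item[(1)] $\DD_{\cris}(\rho_s)\simeq(D,(1+sa)\varphi)$ as $\varphi$-modules over $K_0\otimes E$;
\item[(2)] the tangent is $\gamma\mapsto\gamma(y)-y$ for some $y\in A_{\cris}$ with $(1-\varphi)y=a$ and $y-b\in A^+$.
\end{itemize}
\end{prop}

\begin{proof}
Consider the Banach algebra $\breve\fd=\breve K_0\otimes_{K_0}\fd\subset A_{\cris}$. The operator $1-\varphi$ is surjective on it, as on any isocrystal over $\overline{\FF}_q$. Indeed, in the Dieudonn\'e--Manin decomposition, a geometric series inverts $1-\varphi$ on the parts of nonzero slope, and the part of slope zero is a sum of copies of $\breve K_0$, on which $1-\varphi$ is onto. Lemma \ref{lem:pert}, applied to $h\mapsto h-(1+sa)\varphi(h)$ with $C^2=0$, gives a path $(h_s)$ in $\breve\fd$ based at $1$ with
$$h_s=(1+sa)\varphi(h_s),\qquad\text{and so}\qquad(1-\varphi)\dot h=a.$$
Put $z_s(\gamma)=h_s^{-1}\gamma(h_s)$ and $u_s=(1-sb)h_s$. Since $G_K$ fixes $a$, the element $z_s(\gamma)$ is fixed by $\varphi$, and lies in $A_e^\times$. Since $u_s$ is a unit of $\BB_{\dR}^+\otimes_K\fd_K$, it preserves $\Lambda=t^{-r}\BB_{\dR}^+\otimes_K\fd_K$, which contains $A^+$ for large $r$. Since $G_K$ fixes $b$, we have $w_s=1$. So Lemma \ref{lem:glue} gives a path with
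$$\rho_s(\gamma)\rho(\gamma)^{-1}=y_s^{-1}\gamma(y_s)=k_s^{-1}\gamma(k_s),\qquad y_s:=h_sg_s\in A_{\cris}^\times.$$
The first expression shows that $\rho_s$ is crystalline and that $y_s$ maps $\DD_{\cris}(\rho_s)$ onto $D$. It carries $\varphi$ to $y_s\varphi(y_s)^{-1}\varphi=(1+sa)\varphi$, which is (1). The second expression shows that $\Cp\otimes\rho_s\simeq\Cp\otimes\rho$ over $\Cp\otimes E$, so the weights are unchanged. It also shows that the tangent is $\gamma\mapsto\gamma(\dot k)-\dot k$, where $\dot k=\dot h+\dot g-b\in A^+$. Hence (2) holds with $y=\dot h+\dot g$.
\end{proof}

\begin{corollary}\label{cor:const}
\begin{itemize}
\item[(1)] $\rho$ is a uniform limit of generic crystalline representations with the same Hodge--Tate weights.
\item[(2)] Every cocycle whose class lies in $\HH^1_f(A)$ is the tangent of a path of crystalline representations with the same Hodge--Tate weights as $\rho$.
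\end{itemize}
\end{corollary}

\begin{proof}
(1) Choose a basis $(e_i)$ of $D$ over $K_0\otimes E$, and choose $a\in\fd$ with $(1+a)\varphi(e_i)=p^{2i}e_i$. For $x\in\Qp$, let $\alpha_i(x)$ be the eigenvalues of $((1+xa)\varphi)^f$. Then
$$\prod_{i\neq j}\bigl(\alpha_i(x)-\alpha_j(x)\bigr)\bigl(\alpha_i(x)-q\alpha_j(x)\bigr)$$
is a polynomial in $x$. It is nonzero at $x=1$, where the eigenvalues are the $q^{2i}$. So it is nonzero at almost all $s$, and we apply the proposition with $b=0$.

(2) Write the cocycle as $\gamma\mapsto\gamma(y')-y'$ with $y'\in A_{\cris}$. As it takes values in $A$, the element $a=(1-\varphi)y'$ lies in $\fd$, and by (T3) there is $b\in\fd_K$ with $y'-b\in A^+$. Take $(\rho_s)$ and $y$ as in the proposition. Then $x=y'-y$ lies in $A_e\cap A^+=A$, and $(1+sx)^{-1}\rho_s(1+sx)$ is the required path.
\end{proof}

\subsection{paths with moving Hodge--Tate weights}
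For the rest of \S3, assume that $\rho$ is regular and generic. The trace form identifies $A$ with its dual, and the eigenvalues $\alpha_i/(q\alpha_j)$ of $\varphi^f$ on $\DD_{\cris}(A(1))$ differ from $1$. So Corollary \ref{cor:BK} applies to $A$. In particular $\HH^2(A)=0$, and we have an exact sequence of $E$-vector spaces
\begin{equation}\label{eq:exact}
0\longrightarrow\HH^1_f(A)\longrightarrow\HH^1(A)\xrightarrow{\ \nu\ }\fb\longrightarrow0.
\end{equation}

\begin{prop}\label{prop:move}
Let $\pi\in\fd^{\varphi=1}$ and $\theta\in\fb$ be idempotents with the same image in $D_K$, and let $m\in\mathcal{M}$. There is a path of regular crystalline representations whose tangent $c$ satisfies $\nu(c)=m\theta$.
\end{prop}

\begin{proof}
Write $\chi=\chi_m$. Then $(\chi^s)$ is a path based at $1$, with derivative $\log\chi$. Note that $\pi\in A_e^{G_K}$. For $x\in A_{\dR}$ let
$$P(x)=\pi x(1-\pi)$$
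be the upper right block of $x$ with respect to $\pi$. The map $P$ commutes with $G_K$ and preserves $A_e$, and $P(x)P(x')=0$. The hypothesis on the images says that $\pi\theta=\theta$ and $\theta\pi=\pi$, so that
\begin{equation}\label{eq:theta}
\pi+P(\theta)=\theta.
\end{equation}
Fix $r\geq0$ with $\pi\in t^{-r}A^+$, and fix $N$ large for $A$.

\smallskip
\emph{Step 1: deforming $\theta$.} Let $Y=A^+/(A+t^{N+2r}A^+)$. By Corollary \ref{cor:BK} (2), $\HH^1(Y)=\HH^2(Y)=0$. So the complex of continuous cochains
$$Y\longrightarrow C(G_K,Y)\longrightarrow C(G_K^2,Y)$$
is exact, and the image of its second map is the closed subspace of $2$-cocycles. The cochain complexes of the twists $Y(\chi^s)$ have the same terms, and their differentials form paths based at those of $Y$. Lemma \ref{lem:pert} gives a path in $Y$, based at the image of $\theta$, whose member of index $s$ is invariant in $Y(\chi^s)$. The surjection of Fr\'echet spaces $A^+\to Y$ is open, so convergent sequences lift along it. Our path therefore lifts to a path $(\theta_s)$ in $A^+$ based at $\theta$. By construction, there are unique elements $c_s(\gamma)\in A$ with
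\begin{equation}\label{eq:cs}
\chi^s(\gamma)\gamma(\theta_s)-\theta_s\equiv c_s(\gamma)\pmod{t^{N+2r}A^+},
\end{equation}
and $c_s$ is a continuous cocycle with values in $A(\chi^s)$.

\smallskip
\emph{Step 2: the path and its tangent.} Put
$$z_s(\gamma)=\chi^s(\gamma)\pi+(1-\pi)+P(c_s(\gamma)),\qquad u_s=1+P(\theta_s-\theta).$$
Then $z_s$ is block upper triangular with values in $A_e^\times$, and it is a multiplicative cocycle because $c_s$ is a cocycle. For $x\in A^+$, left multiplication by $P(x)$ kills $\pi A_{\dR}$ and maps $A^+$ into $t^{-r}\pi A^+$. So $u_s^{\pm1}=1\pm P(\theta_s-\theta)$ preserves $\Lambda=A^++t^{-r}\pi A^+$. Multiplying out the blocks gives
$$w_s(\gamma)=\chi^s(\gamma)\pi+(1-\pi)+P\bigl(c_s(\gamma)+(\theta_s-\theta)-\chi^s(\gamma)\gamma(\theta_s-\theta)\bigr).$$
By \eqref{eq:cs}, the argument of $P$ is congruent to $(\chi^s(\gamma)-1)\theta$ modulo $t^{N+2r}A^+$. Since $P(t^{N+2r}A^+)\subset t^NA^+$, we deduce from \eqref{eq:theta} that
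\begin{equation}\label{eq:ws}
w_s(\gamma)\equiv\chi^s(\gamma)\theta+(1-\theta)\pmod{t^NA^+}.
\end{equation}
The right side is a unit of $A^+$. Thus Lemma \ref{lem:glue} applies, and gives a path of representations $(\rho_s)$. Let $c$ be its tangent. Differentiating \eqref{eq:glue} in $A^+/t^NA^+$, we get
$$c(\gamma)\equiv\theta\log\chi(\gamma)+\gamma(\dot k)-\dot k\pmod{t^NA^+}.$$
As $G_K$ fixes $\theta$, it follows from \eqref{eq:weight} that $\nu(c)=m\theta$.

\smallskip
\emph{Step 3: $\rho_s$ is crystalline and regular.} Here we use that $s\to+\infty$ as a real number. The Hodge--Tate weights of $U=A(\chi^s)$ tend to $+\infty$, so $\Fil^0\DD_{\dR}(U)=0$. The eigenvalues $\beta_m^s\alpha_i/\alpha_j$ of $\varphi^f$ on $\DD_{\cris}(U)$ have valuations tending to $-\infty$, so $\varphi$ fixes no nonzero vector of $\DD_{\cris}(U)$ or of $\DD_{\cris}(U^*(1))$. By Corollary \ref{cor:BK} (3), for each $s$ there is $y\in A_e$ with $c_s(\gamma)=\chi^s(\gamma)\gamma(y)-y$. As $\chi$ is crystalline, there is also $\Omega\in(\BB_{\cris}\otimes E)^\times$ with $\gamma(\Omega)=\chi(\gamma)\Omega$. Then
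$$z_s(\gamma)=v^{-1}\gamma(v)\qquad\text{for}\qquad v=\bigl(\Omega^s\pi+(1-\pi)\bigr)\bigl(1+P(y)\bigr)\in A_{\cris}^\times.$$
By \eqref{eq:glue}, $\rho_s(\gamma)\rho(\gamma)^{-1}=(vg_s)^{-1}\gamma(vg_s)$, so $\rho_s$ is crystalline.

Finally, by \eqref{eq:glue} and \eqref{eq:ws}, the reduction of $k_s$ modulo $t$ is an equivariant $\Cp\otimes E$-linear isomorphism
$$\Cp\otimes\rho_s\simeq\bigl(\theta(\Cp\otimes V)\bigr)(\chi^s)\oplus(1-\theta)(\Cp\otimes V).$$
So the weights of $\rho_s$ at $\sigma$ are obtained by adding $sm_\sigma$ to a fixed subset of the weights of $\rho$. They are distinct for large $s$.
\end{proof}

\subsection{the span of the tangents}
It remains to see that there are enough idempotents $\theta$. This is linear algebra (compare \cite[Theorem 1.3]{HMS22}).

\begin{lemma}\label{lem:span}
Let $W$ be an $E$-vector space with a basis $e_1,\dots,e_d$ and a complete flag, and let $\fb_W$ be the algebra of endomorphisms preserving the flag. For $I\subset\{1,\dots,d\}$, let $\Theta_I$ be the set of idempotents in $\fb_W$ with image $\bigoplus_{i\in I}Ee_i$. Then each $\Theta_I$ is nonempty, and their union spans $\fb_W$.
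\end{lemma}

\begin{proof}
Any subspace of $W$ is spanned by part of a basis adapted to the flag, and the corresponding coordinate projection lies in $\fb_W$. So $\Theta_I\neq\emptyset$.

Let $S$ be the span of the $\Theta_I$. We prove $S=\fb_W$ by induction on $d$, the case $d=0$ being trivial. Let $H=\ker\ell$ be the hyperplane of the flag. Write $v\otimes\ell\in\fb_W$ for the map $x\mapsto\ell(x)v$. If $\ell(e_i)\neq0$, then $e_i\otimes\ell$ is a multiple of an element of $\Theta_{\{i\}}$. If $\ell(e_i)=0$, then translation by $e_i\otimes\ell$ preserves the nonempty set $\Theta_{\{i\}}$. In both cases $e_i\otimes\ell\in S$, so $W\otimes\ell\subset S$.

After renumbering the basis and scaling $\ell$, we may assume that $\ell(e_d)=1$. Put $\varepsilon=e_d\otimes\ell$. Extending endomorphisms of $H$ by zero on $e_d$, we have $\fb_W=(W\otimes\ell)\oplus\fb_H$. The vectors $(1-\varepsilon)e_i$, $i<d$, form a basis of $H$. If $\theta'\in\fb_H$ is an idempotent whose image is spanned by those with $i\in I$, then $\varepsilon+\theta'\in\Theta_{I\cup\{d\}}$, so $\theta'\in S$. By induction, such $\theta'$ span $\fb_H$.
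\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Let $T\subset Z^1(G_K,A)$ be the $E$-span of the tangents of the paths of regular crystalline representations. By Corollary \ref{cor:const} (2) and \eqref{eq:exact}, it is enough to show that $\nu(T)=\fb$.

Decompose $D_K=\bigoplus_{\sigma\in\PP}D_\sigma$. By regularity, the filtration of each $D_\sigma$ is a complete flag, and $\fb=\prod_\sigma\fb_{D_\sigma}$. Each $D_\sigma$ has a basis of eigenvectors for $1\otimes\varphi^f$, with eigenvalues $\alpha_1,\dots,\alpha_d$. Let $\Theta_{I,\sigma}$ be the sets attached to these data in Lemma \ref{lem:span}. The projector $\pi_I$ of $D$ onto the eigenspaces of the $\alpha_i$, $i\in I$, along the other eigenspaces, is a polynomial in $\varphi^f$ over $E$. So it lies in $\fd^{\varphi=1}$. By Proposition \ref{prop:move}, $\nu(T)$ contains $m\theta$ for all $m\in\mathcal{M}$ and all $\theta\in\prod_\sigma\Theta_{I,\sigma}$. Since $\mathcal{M}$ spans $K\otimes E$, it contains each component $\theta_\sigma$ separately. Lemma \ref{lem:span} now gives $\nu(T)=\fb$.
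\end{proof}

\section{Zariski density of crystalline representations}

We now deduce the theorems of \S1.1. We use two standard facts of deformation theory (\cite{Ma89}, \cite[\S2.3]{Ki09}). First, for a finite extension $E'$ of $E$, the points of $\XX^\square_{\rb}(E')$ are the lifts $\rho:G_K\to\GL_d(\OO_{E'})$ of $\rb$, and the tangent space at $\rho$ is $Z^1(G_K,\ad\rho)$, a cocycle $c$ corresponding to $(1+\epsilon c)\rho$. Second, if $\End_{\FF[G_K]}(\rb)=\FF$, then $R^\square_{\rb}$ is a power series ring over $R_{\rb}$ in $d^2-1$ variables. For irreducible components of rigid spaces we refer to \cite[\S2.2]{Con99}. They are equidimensional, and a proper closed subspace of an irreducible reduced space has smaller dimension.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
In both cases the natural map $\XX^\square_{\rb}\to\XX$ is surjective on $E'$-points and on tangent spaces. The matrix entries of finitely many elements of $G_K$ embed $\XX_{\rb}^\square$ as a closed subspace of an open polydisc. Hence, if $\rho\in\XX^\square_{\rb}(E')$ is the uniform limit of representations $\rho_n:G_K\to\GL_d(E')$, then for large $n$ the $\rho_n$ are points of $\XX_{\rb}^\square(E')$ converging to $\rho$. An analytic function $F$ near $\rho$ is a convergent power series in these coordinates. So, if $\rho_n=(1+p^nc+o(p^n))\rho$, then
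\begin{equation}\label{eq:taylor}
F(\rho_n)=F(\rho)+p^n\,dF(c)+o(p^n).
\end{equation}

Let $Z\subset\XX$ be the reduced Zariski closure of the regular crystalline points, and let $Z_1$ be an irreducible component of $Z$. The points of $Z_1$ at which $Z$ is smooth form a nonempty Zariski open subset of $Z$. This subset contains a regular crystalline point. By Corollary \ref{cor:const} (1), it contains a generic regular crystalline point $x$. Lift $x$ to $\rho\in\XX^\square_{\rb}(E')$, where $E'$ contains the eigenvalues $\alpha_i$.

Let $F\in\OO_{\XX,x}$ lie in the ideal of $Z$, and pull it back to $\XX^\square_{\rb}$. It vanishes at all regular crystalline points near $\rho$. By \eqref{eq:taylor} and Theorem \ref{thm:key}, applied over $E'$, its differential at $\rho$ is zero. Therefore $Z$ and $\XX$ have the same tangent space at $x$. Since $\OO_{Z,x}$ is regular, the surjection $\OO_{\XX,x}\to\OO_{Z,x}$ is an isomorphism. So $\XX$ is smooth at $x$, and the unique irreducible component of $\XX$ through $x$ contains $Z_1$ and has the same dimension. It is therefore equal to $Z_1$.

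Finally, $\HH^2(\ad\rho)=0$ by \S3.3, so the Euler characteristic formula gives
$$\dim_{E'}Z^1(G_K,\ad\rho)=d^2-\dim_{E'}\HH^0(\ad\rho)+\dim_{E'}\HH^1(\ad\rho)=d^2+d^2[K:\Qp].$$
This is $\dim Z_1$ in the framed case. In the unframed case we subtract $d^2-1$.
\end{proof}

Let $\ad^0\rb\subset\ad\rb$ be the subspace of trace zero. The next statement is \cite[Theorem 4.4]{Na14}.

\begin{thm}\label{thm:dense}
Suppose that
\begin{itemize}
\item[(0)] $\End_{\FF[G_K]}(\rb)=\FF$;
\item[(1)] $\XX_{\rb}$ has a regular crystalline point;
\item[(2)] $\HH^0(\ad^0\rb\otimes\omega)=0$;
\item[(3)] $\zeta_p\notin K$ or $p\nmid d$.
\end{itemize}
Then the regular crystalline points are Zariski dense in $\XX_{\rb}$.
\end{thm}

\begin{proof}
By (1) and Theorem \ref{thm:comp}, their closure contains an irreducible component.

If $\zeta_p\notin K$, then $\omega\neq1$, so (2) gives $\HH^0(\ad\rb\otimes\omega)=0$. By duality, $\HH^2(\ad\rb)=0$. Hence $R_{\rb}$ is a power series ring over $\OO$, and $\XX_{\rb}$ is an open polydisc, which is irreducible.

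If $p\nmid d$, then $\ad^0\rb$ is self-dual, so (2) gives $\HH^2(\ad^0\rb)=0$. This group contains the obstructions to lifting a deformation with prescribed determinant. Hence $R_{\rb}$ is a power series ring over the universal deformation ring of $\det\rb$. By class field theory, the latter is a power series ring over $\OO[\mu]$, where $\mu$ is the group of $p$-power roots of unity in $K$. So $\XX_{\rb}$ is a disjoint union of open polydiscs $\XX_\xi$, indexed by the characters $\xi:\mu\to\OO^\times$, where $\XX_\xi$ is defined by $(\det\rho\circ\mathrm{rec}_K)|_\mu=\xi$. Choose $\sigma\in\PP$. The character $(\sigma\circ\chi_{\LT})^{q-1}$ is crystalline and residually trivial. Twisting by it is an automorphism of $\XX_{\rb}$ which preserves the regular crystalline points and multiplies $\xi$ by $(\sigma|_\mu)^{d(q-1)}$. As $p\nmid d(q-1)$, this last character generates the character group of $\mu$. So the closure, which contains one $\XX_\xi$, contains them all.
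\end{proof}

\begin{corollary}\label{cor:irr}
Let $\rb$ be absolutely irreducible. Suppose either that {\rm(i)} $p\nmid d$ and $\zeta_p\in K$, or that {\rm(ii)} $\rb\not\simeq\rb\otimes\omega$. Then the regular crystalline points are Zariski dense in $\XX_{\rb}$.
\end{corollary}

\begin{proof}
We check the hypotheses of Theorem \ref{thm:dense}. Schur's lemma gives (0). In case (i), $\omega=1$ and no nonzero scalar has trace zero. In case (ii), $\omega\neq1$, so $\zeta_p\notin K$, and $\HH^0(\ad\rb\otimes\omega)=\mathrm{Hom}_{G_K}(\rb,\rb\otimes\omega)=0$. So (2) and (3) hold in both cases.

For (1) we may enlarge $E$. It is well known that $\rb$ is then induced from a character $\overline\psi$ of $G_L$, where $L/K$ is unramified of degree $d$. Let $\chi_L$ be a Lubin--Tate character of $L$, and let $\tau$ run through the embeddings $L\hookrightarrow E$. Fix one of them, $\tau_0$. On inertia, $\overline\psi$ is the reduction of $(\tau_0\circ\chi_L)^l$ for some integer $l$. Choose pairwise distinct integers $n_\tau$ such that, modulo $q^d-1$, we have $n_{\tau_0}\equiv l$ and $n_\tau\equiv0$ for $\tau\neq\tau_0$. A suitable unramified twist $\psi$ of $\prod_\tau(\tau\circ\chi_L)^{n_\tau}$ lifts $\overline\psi$, and so $\mathrm{Ind}_{G_L}^{G_K}\psi$ lifts $\rb$. It is crystalline because $L/K$ is unramified. Its weights at $\sigma$ are the $n_\tau$ with $\tau|_K=\sigma$, so it is regular.
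\end{proof}

\end{document}
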